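# Generalised norms and hypercentres of finite groups: an exact criterion

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chen and Guo asked for which formations 𝔉 the iterated π′𝔉-norm of every finite group equals its π𝔑𝔉-hypercentre. For subgroup-closed 𝔉 they gave a sufficient condition and a weaker necessary one, and left open whether the sufficient condition is necessary. We give a necessary and sufficient condition for every formation and every set of primes. For subgroup-closed formations of soluble groups it reduces to an explicit list of forbidden sets of groups. It follows that the sufficient condition of Chen and Guo is not necessary. The main step is to determine all linear groups over $\mathbb F_p$ that a finite group can induce on an elementary abelian normal subgroup of its 𝔉-norm.

## 1. Introduction

Groups other than free groups and the auxiliary groups built from them are finite. Modules are finite and formations are non-empty. Fix a formation $\mathfrak F$ and a set of primes $\pi$, and write $H^{\mathfrak F}$ for the $\mathfrak F$-residual of $H$. Put

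$$\mathcal N_{\mathfrak F}(G)=\bigcap_{H\le G}N_G(H^{\mathfrak F}),\qquad \mathcal N_{\pi'\mathfrak F}(G)=\bigcap_{H\le G}N_G\big(H^{\mathfrak F}O_{\pi'}(G)\big).$$

For the trivial formation, $\mathcal N_{\mathfrak F}(G)$ is Baer's norm. Let $\mathcal N^\infty(G)$ be the last term of the series defined by $N_0=1$ and $N_{i+1}/N_i=\mathcal N_{\pi'\mathfrak F}(G/N_i)$.

Let $\mathcal Z(G)=Z_{\pi(\mathfrak N\circ\mathfrak F)}(G)$ be the $\pi\mathfrak{NF}$-hypercentre. It is the largest normal subgroup of $G$ such that $G^{\mathfrak F}$ centralises every $G$-chief factor below it whose order is divisible by a prime in $\pi$ (see [4, Lemma 2.11]). Problem (I) of Chen and Guo [4] asks when

$$\mathcal N^\infty(G)=\mathcal Z(G)\quad\text{for every finite group }G. \tag{E}$$

### Previous results

These norms were studied for abelian residuals by Li and Shen [11], for nilpotent residuals by Shen, Shi and Qian [14], and for general formations by Su and Wang [15]. The best result on (E) known to me is the following.

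**Theorem (Chen–Guo [4, Theorem B and Lemma 2.7]).** *Let $\mathfrak F$ be subgroup-closed. Then* (II) ⇒ (E) ⇒ (I), *where:*

* (I) *every minimal non-$\mathfrak F$-group has $\pi$-soluble $\mathfrak F$-residual;*
* (II) *for each $p\in\pi$, every minimal non-$\mathfrak G_p\mathfrak F$-group has $\pi$-soluble $\mathfrak F$-residual.*

Here $\mathfrak G_p\mathfrak F$ is the class of groups whose $\mathfrak F$-residual is a $p$-group. Chen and Guo also proved that it suffices to test the equality on the groups violating (II), whose Frattini subgroups are unrestricted. They showed that (I) does not imply (E), and left open whether (E) implies (II) [4, Remark 1.6].

Later work determines smaller families of subgroups that suffice to define the norm [1, 13, 18], or treats particular formations [8]. To my knowledge, the gap between (I) and (II) has remained open.

### New results

For a group $K$ put
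$$K^*=\langle L^{\mathfrak F}:L\le K\rangle .$$
This subgroup is preserved by epimorphisms. If $\mathfrak F$ is subgroup-closed, then $K^*=K^{\mathfrak F}$.

Given a prime $p$, call $K$ **thin** if $K/O_{p'}(K)$ has a cyclic normal Sylow $p$-subgroup, possibly trivial. Quotients of thin groups are thin. The $p$-chief factors of a thin group have order $p$ and are isomorphic as modules.

**Definition.** A faithful $\mathbb F_pG$-module $V$ is **admissible** if every $K\le G$ satisfies:

* **(A1)** $O_{p'}(K)$ centralises $[V,K^*]$;
* **(A2)** if $K$ is thin, then $[V,K^*]$ is zero or is $K$-isomorphic to a chief factor of $K$ of order $p$.

A group $G\notin\mathfrak F$ is **$p$-critical** if $H^{\mathfrak F}$ is a $p$-group for every $H<G$, and $G$ has a unique minimal normal subgroup, which is non-abelian of order divisible by $p$. A **$p$-obstruction** is a $p$-critical group with a faithful irreducible admissible $\mathbb F_pG$-module.

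Deciding whether a given group is a $p$-obstruction is a finite check on its subgroups and irreducible modules. No extension of the group is involved.

**Theorem 1.** *Let $\mathfrak F$ be any formation and $\pi$ any set of primes.*

1. *$\mathcal Z(G)\le\mathcal N^\infty(G)$ for all $G$ if and only if $K^*$ is a $p$-group for all $K\in\mathfrak F$ and all $p\in\pi$. For $|\pi|\ge2$, this says exactly that $\mathfrak F$ is subgroup-closed.*
2. *$\mathcal N^\infty(G)\le\mathcal Z(G)$ for all $G$ if and only if there is no $p$-obstruction with $p\in\pi$.*

Together, the two parts characterise (E). Condition (II) excludes all $p$-critical groups with $p\in\pi$, so Theorem 1 contains the implication (II) ⇒ (E). Its proof rests on the following realisation theorem.

**Theorem 2.** *Let $V$ be an $\mathbb F_p$-space and $G\le GL(V)$. There is a finite group $E$ with $V\trianglelefteq E$ and $V\le\mathcal N_{\mathfrak F}(E)$ that induces exactly $G$ on $V$ if and only if $V$ is an admissible $G$-module.*

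For formations of soluble groups the modules can be eliminated. By Thompson [17], the minimal simple groups are:

* $L_2(2^r)$ with $r$ prime;
* $L_2(3^r)$ and $Sz(2^r)$ with $r$ an odd prime;
* $L_2(r)$ with $r>3$ prime and $r\equiv\pm2\pmod 5$;
* $L_3(3)$.

Let $D_n$ be the dihedral group of order $n$, and $B_q$ a Borel subgroup of $L_2(q)$. Put $D_n^\circ=C_{n/2}$ if $n$ is a power of $2$, and $D_n^\circ=D_n$ otherwise. For $G$ minimal simple and $p$ dividing $|G|$, define a set $\mathcal T(G,p)$ of subgroups of $G$, up to isomorphism, as follows.

| Row | $G$ | $p$ | $\mathcal T(G,p)$ |
|---|---|---|---|
| 1 | $L_2(q)$, $q=2^r$ | 2 | $D_{2(q-1)},\ D_{2(q+1)}$ |
| 2 | $Sz(q)$ | 2 | $D_{2(q-1)},\ C_{q+\sqrt{2q}+1}\rtimes C_4,\ C_{q-\sqrt{2q}+1}\rtimes C_4$ |
| 3 | $L_2(q)$, $q=3^r$ | 3 | $D_{q-1},\ D_{q+1},\ A_4$ |
| 4 | $L_3(3)$ | 3 | $GL_2(3),\ C_{13}\rtimes C_3$ |
| 5 | $L_2(7)$ | 2 | $S_3,\ C_7\rtimes C_3$ |
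| 6 | $L_2(q)$, $q>7$ odd | 2 | $B_q,\ D^\circ_{q-1},\ D^\circ_{q+1}$ |
| 7 | all other pairs $(G,p)$ | | all maximal subgroups of $G$ |

The semidirect products in the table are Frobenius groups.

**Theorem 3.** *Let $\mathfrak F$ be a subgroup-closed formation of soluble groups. Then* (E) *holds if and only if $\mathcal T(G,p)\not\subseteq\mathfrak F$ for every minimal simple group $G$ and every $p\in\pi$ dividing $|G|$.*

In particular, if $2,3\notin\pi$, only row 7 occurs, and for these formations (E) is equivalent to (I).

**Corollary 4.** (E) *does not imply* (II), *even when $\pi$ is the set of all primes and $\mathfrak F$ is a subgroup-closed saturated formation of soluble groups containing all nilpotent groups.*

Theorems 1 and 2 use no classification results.

Three earlier ideas influenced the proofs. The reduction to critical groups follows the pattern of [4]. Conditions (A1) and (A2) were suggested by the work of Griess and Schmid on Frattini modules [7]. The use of a high $p$-power term of the Zassenhaus filtration to control all lifts of an element at once comes from Malestein and Putman [12, Proposition 2.3], who treat $p$-groups with a central target. Here we need an equivariant construction that also controls non-cyclic subgroups.

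## 2. Relation modules

Fix a prime $p$. For a group $X$, choose an epimorphism $\rho:\Gamma\to X$ from a free group of finite positive rank, with kernel $R$. Put
$$M=R/R^p[R,R],\qquad X^\sharp=\Gamma/R^p[R,R].$$
Thus $X^\sharp$ is a finite extension of the left $\mathbb F_pX$-module $M$ by $X$. The chain complex of the Cayley graph gives the standard exact sequence
$$0\to M\to C\xrightarrow{\ \partial\ }\mathbb F_pX\to\mathbb F_p\to0, \tag{2.1}$$
where $C$ is free (see [3, II.5]).

Let $y\in X$ have order $p$. A **power vector** of $y$ is an element $m=\tilde y^{\,p}\in M$, where $\tilde y\in X^\sharp$ is a lift of $y$. A word representing $\tilde y$ traces a path $c\in C$, and
$$\partial c=y-1,\qquad m=(1+y+\dots+y^{p-1})c=(y-1)^{p-1}c. \tag{2.2}$$

**Lemma 5.** *Let $m$ be a power vector of $y$, and let $z\in X$.*

1. *$m\ne0$. Hence all elements of order $p$ in $X^\sharp$ lie in $M$.*
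2. *If $zyz^{-1}=y^a$ and $zm=\lambda m$ with $\lambda\in\mathbb F_p$, then $\lambda=a$ in $\mathbb F_p$.*
3. *If $z$ has order $p$, commutes with $y$ and fixes $m$, then $z\in\langle y\rangle$.*

*Proof.* The group $\rho^{-1}(\langle y\rangle)$ is free. So its map onto $\langle y\rangle\cong\mathbb Z/p$, with $y\mapsto1$, lifts to $\mathbb Z/p^2$. The restriction of this lift to $R$ induces a linear map $\eta:M\to p\mathbb Z/p^2\mathbb Z\cong\mathbb F_p$, which takes the value $a$ on every power vector of $y^a$. This proves (1). Since $zm$ is a power vector of $zyz^{-1}$, it also proves (2).

For (3), suppose that $A=\langle y,z\rangle\cong C_p\times C_p$. Let $I_A$ and $I_X$ be the augmentation ideals. By (2.2), the non-zero element $(z-1)(y-1)^{p-1}$ of the local ring $\mathbb F_pA$ annihilates $c$. As $C$ is free over $\mathbb F_pA$, we get $c\in I_AC$. Hence $y-1=\partial c\in I_AI_X$.

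Choose a right transversal to $A$ containing $1$, and send $at\mapsto a$ for $a\in A$ and $t$ in the transversal. This gives an $\mathbb F_pA$-linear retraction $\mathbb F_pX\to\mathbb F_pA$ taking $I_X$ into $I_A$. Therefore $y-1\in I_A^2$. This contradicts the natural isomorphism $I_A/I_A^2\cong A$. ∎

## 3. An extension with prescribed intersections

**Proposition 6.** *Let $V$ be an $\mathbb F_pX$-module on which all elements of order $p$ act trivially. For each $Y\le X$ of order $p$, let $T_Y$ be a subspace of $V$. Suppose that $gT_Y=T_{gYg^{-1}}$ for all $g\in X$, and that $T_Y$ is zero or $N_X(Y)$-isomorphic to $Y$.*

*Then there are a finite group $E$ with $V\trianglelefteq E$ and an epimorphism $\sigma:E\to X$, whose kernel is a $p$-group containing $V$, such that $E$ acts on $V$ through $\sigma$ and every $Q\le E$ satisfies:*

1. *$T_Y\le Q$ for each subgroup $Y\le\sigma(Q)$ of order $p$;*
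2. *if $\sigma(Q)$ contains $C_p\times C_p$, then $C_V(Z)\le Q$ for some $p'$-subgroup $Z\le X$ normalised by $\sigma(N_E(Q))$.*

*Proof.* Keep the notation of Section 2. We construct an $X$-homomorphism $M^{\otimes n}\to V$ and use it to define $E$.

**Step 1: powers.** *For every power $n\ge|X|$ of $p$, there is an $X$-homomorphism $\varphi_0:M^{\otimes n}\to V$ such that $\varphi_0(m^{\otimes n})$ spans $T_{\langle y\rangle}$ whenever $m$ is a power vector of $y$.*

Let $Y\le X$ have order $p$. Put $N=N_X(Y)$ and choose a Sylow $p$-subgroup $P$ of $N$, so that $Y\le Z(P)$. Let $u$ generate $H^2(Y,\mathbb F_p)$; all its powers are non-zero. Using the Evens norm, put
$$\zeta=(\operatorname{norm}_Y^Pu)^{n/|P:Y|}\in H^{2n}(P,\mathbb F_p).$$
The double coset formula [6, Chapter 6] states that
$$\operatorname{res}_{Y'}\operatorname{norm}_Y^Pu=\prod_{Y'gY}\operatorname{norm}_{Y'\cap{}^gY}^{Y'}\operatorname{res}_{Y'\cap{}^gY}({}^gu).$$
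Thus $\zeta$ restricts to $u^n$ on $Y$, and to zero on every other subgroup of order $p$ in $P$.

Let $v$ span $T_Y$, with $v=0$ if $T_Y=0$. It is fixed by $P$, so we can form
$$\xi_Y=\operatorname{cor}_P^X(\zeta\cup v)\in H^{2n}(X,V).$$
By the Mackey formula, $\xi_Y$ restricts to zero on every subgroup of order $p$ not conjugate to $Y$, and
$$\operatorname{res}_Y\xi_Y=\sum_{g\in N/P}{}^g(u^n\cup v)=|N:P|\;u^n\cup v .$$
For the last equality, suppose $g$ acts on $Y$ as the $a$th power. It multiplies $u$ by $a^{-1}$ and $v$ by $a$, and $a^{1-n}=1$ in $\mathbb F_p$.

Let $\xi$ be the sum of the $\xi_Y$ over representatives of the conjugacy classes of subgroups of order $p$. For every $Y$ of order $p$, we then have $\operatorname{res}_Y\xi=u^n\cup v_Y$ for some vector $v_Y$ spanning $T_Y$.

Let $e\in H^2(X,M)$ be the class of (2.1). Up to sign, $e^n\in H^{2n}(X,M^{\otimes n})$ is represented by the splice of the sequences obtained by tensoring (2.1) with $M^{\otimes i}$ for $0\le i<n$ (see [2, §3.2]). The $2n$ middle terms of this splice are projective. So every class in $H^{2n}(X,V)$ is the image of $e^n$ under an $X$-homomorphism $M^{\otimes n}\to V$. Choose $\varphi_0$ with $(\varphi_0)_*e^n=\xi$.

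Now let $m$ be a power vector of $y$, and let $Y=\langle y\rangle$. Take for $u$ the class of
$$0\to\mathbb F_p\to\mathbb F_pY\xrightarrow{y-1}\mathbb F_pY\to\mathbb F_p\to0.$$
By (2.2), this sequence maps to (2.1), with the identity at the right end and $1\mapsto m$ at the left end. Hence $\operatorname{res}_Ye=u\cup m$, and
$$\operatorname{res}_Y\xi=u^n\cup\varphi_0(m^{\otimes n}).$$
Since $Y$ acts trivially on $V$, the map $v\mapsto u^n\cup v$ is injective on $V$. Step 1 follows.

**Step 2: commutators.** For a non-zero subspace $W\le M$, let $Z_W$ be the group of elements of $X$ that act on $W$ as scalars. Let $L^n(W)\le M^{\otimes n}$ be the span of the left-normed Lie brackets $[w_1,\dots,w_n]$ with $w_i\in W$, computed in the tensor algebra. It contains all Lie monomials of degree $n$ in elements of $W$. Let $\mathcal W$ be the set of subspaces $W$ with $\dim W\ge2$ for which $Z_W$ is a $p'$-group acting trivially on $W$.

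*For a suitable power $n\ge\max(|X|,p)$ of $p$, there is an $X$-homomorphism $\varphi:M^{\otimes n}\to V$ with*
$$\varphi(m^{\otimes n})=\varphi_0(m^{\otimes n})\quad(m\in M),\qquad \varphi(L^n(W))\supseteq C_V(Z_W)\quad(W\in\mathcal W).$$

Let $\Lambda$ be the set of one-dimensional subspaces (lines) of $M$. Choose a power $a\ge2|\Lambda|$ of $p$. For $\ell=\langle m\rangle\in\Lambda$, put
$$J_\ell=\sum_{i=1}^{a}m^{\otimes(i-1)}\otimes M\otimes m^{\otimes(a-i)}\le M^{\otimes a}.$$

We claim that the sum $J=\sum_\ell J_\ell$ is direct. Write $M=\ell\oplus M'$, and write a non-zero $t\in J_\ell$ as
$$t=\gamma\, m^{\otimes a}+\sum_i m^{\otimes(i-1)}\otimes w_i\otimes m^{\otimes(a-i)},\qquad \gamma\in\mathbb F_p,\ w_i\in M'.$$
Choose linear forms $\alpha_1,\dots,\alpha_a$ on $M$ as follows. If some $w_i\ne0$, fix such an $i$ and take $\alpha_i(m)=0$ and $\alpha_i(w_i)=1$. Otherwise take $i=1$ and $\alpha_1(m)=1$. Choose the remaining $a-1$ forms to have value $1$ at $m$, so that each line $\ell'\ne\ell$ is killed by at least two of them. Then $\alpha_1\otimes\dots\otimes\alpha_a$ is non-zero on $t$ and vanishes on every $J_{\ell'}$ with $\ell'\ne\ell$. This proves the claim.

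Let $b$ be a large power of $p$, and put $n=ab$. The subspace $J^{\otimes b}\le M^{\otimes n}$ is the direct sum of the spaces $J_{\ell_1}\otimes\dots\otimes J_{\ell_b}$. Grade it by *multidegree*: the function $\mu:\Lambda\to\mathbb Z_{\ge0}$ that counts how often each line occurs. The group $X$ permutes the homogeneous components as it permutes these functions.

Let $W$ run through representatives of the $X$-orbits on $\mathcal W$. List the lines of $W$ as $\ell_i=\langle m_i\rangle$ for $1\le i\le s$, where $s\ge3$. Choose $w_i\in W\setminus\ell_i$, and put
$$e_i=[w_i,\underbrace{m_i,\dots,m_i}_{a-1}]\in J_{\ell_i}\cap L^a(W).$$
The coefficient of $w_i\otimes m_i^{\otimes(a-1)}$ in $e_i$ is $1$. So the $e_i$ are non-zero, and hence linearly independent.

Let $v_{W,1},\dots,v_{W,k}$ be a basis of $C_V(Z_W)$. Since $s\ge3$ and $b$ is large, we can choose $k$ different sequences of integers
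$$1=\mu_{j1}<\mu_{j2}<\dots<\mu_{js},\qquad \sum_i\mu_{ji}=b\qquad(1\le j\le k).$$
Let $t_{W,j}\in L^n(W)$ be the left-normed bracket of $e_1$, followed by $\mu_{j2}$ copies of $e_2$, then $\mu_{j3}$ copies of $e_3$, and so on. Exactly one term in its expansion as a polynomial in the $e_i$ begins with $e_1$, so $t_{W,j}\ne0$. Its multidegree takes the value $\mu_{ji}$ at $\ell_i$ and vanishes elsewhere.

Suppose that $gt_{W,j}$ and $t_{W',j'}$ have the same multidegree. Comparing supports gives $gW=W'=W$. Comparing values gives $j=j'$ and shows that $g$ fixes every line of $W$. Thus $g\in Z_W$. Conversely, $Z_W$ fixes $t_{W,j}$. The submodule generated by all the $t_{W,j}$ is therefore
$$B\cong\bigoplus_{W,j}\mathbb F_p[X/Z_W],$$
and there is an $X$-homomorphism $\psi:B\to V$ with $\psi(t_{W,j})=v_{W,j}$.

Each $Z_W$ is a $p'$-group, so $B$ is projective and hence injective. Let $B'$ be the submodule spanned by the tensors $m^{\otimes n}$. Their multidegrees are supported on single lines, so $B\cap B'=0$. By injectivity, the projection $B\oplus B'\to B$ extends to an $X$-homomorphism $\varepsilon:M^{\otimes n}\to B$. The map
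$$\varphi=\varphi_0+(\psi-\varphi_0|_B)\circ\varepsilon$$
has the required properties.

**Step 3: the group $E$.** Let $\Delta$ be the augmentation ideal of $\mathbb F_pR$, and write $\bar r$ for the image of $r\in R$ in $M$. Since $R$ is free, the Magnus expansion gives a natural isomorphism (see [10])
$$\Delta^n/\Delta^{n+1}\cong M^{\otimes n},\qquad (r_1-1)\cdots(r_n-1)\mapsto\bar r_1\otimes\dots\otimes\bar r_n .$$
The subgroup $D=\{r\in R:r-1\in\Delta^n\}$ is normal in $\Gamma$ and lies in $R^p[R,R]$, and $R/D$ is a finite $p$-group. The map $r\mapsto r-1$ induces a $\Gamma$-equivariant homomorphism $\theta:D\to M^{\otimes n}$. Since $n$ is a power of $p$,
$$\theta(r^n)=\bar r^{\otimes n},\qquad\theta([r_1,\dots,r_n])=[\bar r_1,\dots,\bar r_n].$$

Let $\Gamma$ act on $V$ through $\rho$. Then $U=\{(-\varphi\theta(r),r):r\in D\}$ is a normal subgroup of $V\rtimes\Gamma$ that meets $V$ trivially. Put
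$$E=(V\rtimes\Gamma)/U,$$
and let $\sigma:E\to X$ be induced by $\rho$. Then $V\trianglelefteq E$ and $E/V\cong\Gamma/D$. The kernel $S$ of $\sigma$ is a finite $p$-group with $V\le Z(S)$. There is a natural map $E\to X^\sharp$, which restricts to a map $S\to M$, $s\mapsto\bar s$. In $E$ we have
$$s^n=\varphi(\bar s^{\otimes n}),\qquad[s_1,\dots,s_n]=\varphi([\bar s_1,\dots,\bar s_n])\qquad(s,s_i\in S). \tag{3.1}$$

**Step 4: verification.** Let $Q\le E$, and let $W$ be the image of $Q\cap S$ in $M$. Then $W$ contains a power vector of each element of order $p$ in $\sigma(Q)$. Steps 1 and 2 and the first formula in (3.1) give (1).

Suppose that $\sigma(Q)$ contains $A\cong C_p\times C_p$. The group $\sigma(N_E(Q))$, which contains $A$, preserves $W$ and so normalises $Z_W$. We check that $W\in\mathcal W$.

* By Lemma 5(1), $W\ne0$. If $W$ were a line, $A$ would fix it pointwise, contrary to Lemma 5(3).
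* Suppose that $p$ divides $|Z_W|$. A Sylow $p$-subgroup of $AZ_W$ containing $A$ then has a central element $z\in Z_W$ of order $p$. This element acts trivially on $W$. By Lemma 5(3), $z\in\langle y\rangle$ for every $1\ne y\in A$, which is impossible.
* Fix $1\ne y\in A$. By coprime action, $Z_W=[Z_W,y]\,C_{Z_W}(y)$. The first factor acts trivially on $W$ because scalars commute with $y$. The second acts trivially by Lemma 5(2).

Step 2 and (3.1) now give $C_V(Z_W)\le\varphi(L^n(W))\le Q$. This proves (2). ∎

## 4. Proof of Theorem 2

### Necessity

Suppose that $E$ exists, and identify $G$ with $E/C_E(V)$. Given $K\le G$, choose $H\le E$ minimal among the subgroups mapping onto $K$. Then $D=C_H(V)\le\Phi(H)$. Since $V$ normalises $H^*$,
$$T:=[V,K^*]=[V,H^*]\le H^*.$$
So $T$ is a normal $p$-subgroup of $H$.

Let $L$ be the preimage of $O_{p'}(K)$ in $H$. As $D$ is nilpotent, $O_p(D)$ is a normal Sylow subgroup of $L$. Let $L_0$ be a complement to it. The Schur–Zassenhaus theorem and the Frattini argument give $H=O_p(D)N_H(L_0)$, so $L_0\trianglelefteq H$. Hence $[T,L_0]=1$. Since $L_0$ maps onto $O_{p'}(K)$, this is (A1).

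Now suppose that $K$ is thin. The $p$-group $L/L_0$ lies in $\Phi(H/L_0)$, and $H/L\cong K/O_{p'}(K)$. So $H/L_0$ has a normal Sylow $p$-subgroup $P$, which is cyclic modulo $L/L_0$. By the theorems of Schur–Zassenhaus and Maschke, $P\cap\Phi(H/L_0)=\Phi(P)$. Thus $L/L_0\le\Phi(P)$, and $P$ is cyclic.

If $T\ne0$, then $T$ maps isomorphically onto the subgroup of order $p$ in $P$. That subgroup is $H$-isomorphic to $P/\Phi(P)$, which is a chief factor of $K$. This is (A2).

### Sufficiency

Let $V$ be admissible. Put $G_1=G^\sharp$ and $X=G_1^\sharp$. Let $M_0$ and $M_1$ be the kernels of $G_1\to G$ and $X\to G_1$, respectively. By Lemma 5(1), all elements of order $p$ in $X$ act trivially on $V$.

Call $Y\le M_1$ *special* if it is generated by a power vector of an element of order $p$ in $G_1$. Let $K_Y$ be the image of $N_X(Y)$ in $G$.

**Claim.** *If $Y$ is special, then $K_Y$ is thin, and its $p$-chief factors are $N_X(Y)$-isomorphic to $Y$.*

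Let $Y$ be generated by a power vector of $x\in G_1$, and let $N_1$ be the image of $N_X(Y)$ in $G_1$. By Lemma 5(1), $x\in N_1\cap M_0$. The elementary abelian group $N_1\cap M_0$ fixes the line $Y$ pointwise, so $N_1\cap M_0=\langle x\rangle$ by Lemma 5(3). Thus $\langle x\rangle$ is the only subgroup of order $p$ in $N_1$. A Sylow $p$-subgroup $P$ of $N_1$ is therefore cyclic or generalised quaternion.

In the quaternion case, the subgroup $P/\langle x\rangle$ of $G$ contains a four-group. This four-group fixes $x$, and $x$ is a power vector of each of its involutions. This contradicts Lemma 5(3), so $P$ is cyclic.

A $p'$-automorphism of $P$ that fixes $x$ is trivial. By Burnside's transfer theorem, $C_{N_1}(x)$ is $p$-nilpotent. It is normal of $p'$-index in $N_1$. So $N_1$ is thin, with $p$-chief factors isomorphic to $\langle x\rangle$, and the same holds for its quotient $K_Y$. Finally, $\langle x\rangle\cong Y$ as modules by Lemma 5(2). This proves the claim.

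Put $T_Y=[V,K_Y^*]$ for special $Y$, and $T_Y=0$ for all other subgroups of order $p$ in $X$. By the claim and (A2), Proposition 6 applies. Let $\sigma:E\to X$ be the resulting epimorphism. Then $E$ induces $G$ on $V$.

Let $H\le E$ have image $K$ in $G$, and put $Q=H^{\mathfrak F}$. We must show that $[V,Q]=[V,K^{\mathfrak F}]$ lies in $Q$. There are three cases.

* *$K^{\mathfrak F}$ is a $p'$-group.* Coprime action and (A1) give $[V,K^{\mathfrak F}]=[V,K^{\mathfrak F},K^{\mathfrak F}]=0$.

* *$\sigma(Q)$ contains $C_p\times C_p$.* Take $Z$ from Proposition 6(2), and let $\bar Z$ be its image in $G$. Then $K$ normalises $\bar Z$, so $\bar Z\le O_{p'}(K\bar Z)$. By (A1),
$$[V,K^{\mathfrak F}]\le[V,(K\bar Z)^*]\le C_V(Z)\le Q.$$

* *Neither holds.* The image of $Q$ in $G_1$ has an element of order $p$, so $\sigma(Q)$ contains a special subgroup $Y$. As $\sigma(Q)$ contains no $C_p\times C_p$, we have $Y=\sigma(Q)\cap M_1\trianglelefteq\sigma(H)$. Hence $K\le K_Y$, and $[V,K^{\mathfrak F}]\le T_Y\le Q$ by Proposition 6(1).

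Thus $V\le\mathcal N_{\mathfrak F}(E)$. ∎

## 5. Proof of Theorem 1

An epimorphism maps each of $\mathcal N_{\mathfrak F}$, $\mathcal N^\infty$ and $\mathcal Z$ into the corresponding subgroup of its image. This holds for any formation [4, Lemmas 2.3(3), 2.5(3) and 2.8(2)]. By definition, $\mathcal Z(E/\mathcal Z(E))=1$ and $\mathcal N_{\pi'\mathfrak F}(E/\mathcal N^\infty(E))=1$.

Recall that $O_p(G)$ is the intersection of the kernels of the irreducible $\mathbb F_pG$-modules. In particular, every $p$-critical group has a faithful irreducible $\mathbb F_pG$-module. The definition of admissibility then gives the following.

**Lemma 7.** *Let $G$ be $p$-critical. Suppose that every $K<G$ with $K^*\ne1$ has $O_{p'}(K)=1$ and is not thin. Then $G$ is a $p$-obstruction.*

*Proof.* The group $G$ itself has $O_{p'}(G)=1$ and is not thin. So every faithful module is admissible. ∎

### Part (1)

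Suppose that $\mathcal Z\le\mathcal N^\infty$ always holds. Let $K\in\mathfrak F$ and $p\in\pi$, and let $V$ be an irreducible $\mathbb F_pK$-module. Put $\bar K=K/C_K(V)$ and $E=V\rtimes\bar K$.

Then $V$ is the unique minimal normal subgroup of $E$, we have $O_{\pi'}(E)=1$, and $V\le\mathcal Z(E)$. So $\mathcal N_{\mathfrak F}(E)\ne1$, and therefore $V\le\mathcal N_{\mathfrak F}(E)$. For $L\le\bar K$ it follows that $[V,L^{\mathfrak F}]\le V\cap L=1$. Thus $K^*$ acts trivially on every irreducible module, and $K^*\le O_p(K)$.

Conversely, assume the stated condition. After passing to $E/\mathcal N^\infty(E)$, it suffices to show that $\mathcal N_{\pi'\mathfrak F}(E)=1$ implies $\mathcal Z(E)=1$. In this situation $O_{\pi'}(E)=1$.

Suppose that $V\le\mathcal Z(E)$ is a minimal normal subgroup. Some $p\in\pi$ divides $|V|$, and $A=E/C_E(V)\in\mathfrak F$. Hence $A^*\le O_p(A)=1$. So $V$ centralises $H^{\mathfrak F}$ for every $H\le E$, and $V\le\mathcal N_{\pi'\mathfrak F}(E)$. This is a contradiction.

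### Part (2)

Let $G$ be a $p$-obstruction with $p\in\pi$, and let $V$ be a faithful irreducible admissible module. In the group $E$ given by Theorem 2, $V$ is a minimal normal subgroup and
$$V\le\mathcal N_{\mathfrak F}(E)\le\mathcal N^\infty(E).$$
Since $E/C_E(V)\cong G\notin\mathfrak F$, we have $V\not\le\mathcal Z(E)$.

Conversely, suppose that $\mathcal N^\infty(E)\not\le\mathcal Z(E)$ for some $E$. Factoring out $\mathcal Z(E)$, we may assume that $\mathcal Z(E)=1$. Then $O_{\pi'}(E)=1$ and $\mathcal N_{\mathfrak F}(E)\ne1$. Choose a minimal normal subgroup $V\le\mathcal N_{\mathfrak F}(E)$ and a prime $p\in\pi$ dividing $|V|$. We have $E/C_E(V)\notin\mathfrak F$. We now find a $p$-obstruction.

**Case 1: $V$ is non-abelian.** Replace $E$ by $E/C_E(V)$. Then $E\notin\mathfrak F$, $C_E(V)=1$ and $V\le\mathcal N_{\mathfrak F}(E)$. Let $K\le E$ be a minimal non-$\mathfrak F$-subgroup. Since $V$ normalises $K^{\mathfrak F}$,
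$$1\ne[V,K^{\mathfrak F}]\le V_0:=V\cap K^{\mathfrak F}\trianglelefteq V.$$
So $V_0$ is a product of simple factors of $V$. It is normal in $K$ and meets $\Phi(K)$ trivially.

Put $G=K/\Phi(K)$. The image of $V_0$ lies in $G^{\mathfrak F}$, and all proper subgroups of $G$ lie in $\mathfrak F$. Every non-trivial normal subgroup of $G$ has a proper supplement, and so contains $G^{\mathfrak F}$. Thus $G^{\mathfrak F}\cong V_0$ is the unique minimal normal subgroup, and $G$ is $p$-critical. By Lemma 7, it is a $p$-obstruction.

**Case 2: $V$ is abelian.** By Theorem 2, some group outside $\mathfrak F$ has a faithful irreducible admissible module over $\mathbb F_p$. Choose such a group $G$ of least order, with module $U$, and realise $U$ in a group $E_1$ as in Theorem 2.

Let $H<G$ have preimage $E_H$ in $E_1$, and let $U_1/U_2$ be an $H$-composition factor of $U$. Then $U_1/U_2\le\mathcal N_{\mathfrak F}(E_H/U_2)$. By Theorem 2, this factor is admissible for the group that $H$ induces on it. By minimality, that group lies in $\mathfrak F$. Hence $H^{\mathfrak F}$ centralises every $H$-composition factor of $U$, and so is a $p$-group.

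We have $O_p(G)=1$ by irreducibility. Since $[U,G^*]=U$, condition (A1) gives $O_{p'}(G)=1$. So $\Phi(G)=1$, and every minimal normal subgroup $N$ is non-abelian of order divisible by $p$. Each such $N$ has a proper supplement, so $(G/N)^{\mathfrak F}$ is a $p$-group. If there were two minimal normal subgroups, $G^{\mathfrak F}$ would be a $p$-group and hence trivial. Thus $G$ is $p$-critical, and it is a $p$-obstruction. ∎

## 6. Formations of soluble groups

Let $\mathfrak F$ be a subgroup-closed formation of soluble groups. A $p$-critical group is insoluble, has only soluble proper subgroups, and has a non-abelian minimal normal subgroup. It is therefore minimal simple. By Theorem 1, Theorem 3 follows from the next statement.

**Proposition 8.** *Let $G$ be minimal simple and let $p$ divide $|G|$. Then $G$ is a $p$-obstruction if and only if $\mathcal T(G,p)\subseteq\mathfrak F$.*

We use the standard subgroup lists for the minimal simple groups ([9, II.8], [16], [5]).

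* A proper subgroup of $L_2(q)$ lies in a Borel subgroup, in a dihedral group of order $2(q\pm1)/\gcd(2,q-1)$, or, for odd $q$, in a subgroup $A_4$ or $S_4$. The group $S_4$ occurs only for prime $q$.
* A proper subgroup of $Sz(q)$ lies in a Borel subgroup or in one of the groups in row 2.
* The maximal subgroups of $L_3(3)$ are isomorphic to $AGL_2(3)$, $C_{13}\rtimes C_3$ or $S_4$. Its involution centralisers are isomorphic to $GL_2(3)$, and its Sylow $3$-subgroups have exponent $3$.

The Borel subgroups in the first two items are Frobenius groups. Their kernels are Sylow subgroups in the defining characteristic, and their complements are cyclic.

**Lemma 9.** *Let $G$ be a $p$-obstruction. Suppose that either $p$ is odd and $(G,p)\ne(L_3(3),3)$, or $(G,p)$ is in row 6. Then every thin subgroup of $G$ lies in $\mathfrak F$.*

*Proof.* Suppose that $K\le G$ is thin and $K\notin\mathfrak F$. Then $K^{\mathfrak F}$ is a non-trivial $p$-group. By (A2), its non-identity elements act as transvections on the admissible module $V$.

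Consider two transvections $t_i:v\mapsto v+\alpha_i(v)v_i$. If $\alpha_1(v_2)\alpha_2(v_1)\ne0$, then
$$V=\langle v_1,v_2\rangle\oplus(\ker\alpha_1\cap\ker\alpha_2),$$
and $\langle t_1,t_2\rangle\cong SL_2(p)$. Otherwise, every product of three factors chosen from $t_1-1$ and $t_2-1$ is zero. In that case $\langle t_1,t_2\rangle$ is a $p$-group, of exponent at most $4$ if $p=2$.

Let $p$ be odd. By the Baer–Suzuki theorem, two conjugates of a transvection generate a subgroup that is not a $p$-group. So $G$ has a proper, hence soluble, subgroup $SL_2(p)$, and $p=3$. But $L_2(q)$ has no subgroup $Q_8$, and $3\nmid|Sz(q)|$. So $G=L_3(3)$, which is excluded.

In row 6, all involutions are conjugate, so all are transvections. A product of two involutions then has order at most $4$. But $D_{q+1}$ contains such a product of order $(q+1)/2>4$. ∎

### Proof of Proposition 8: necessity

Let $G$ be a $p$-obstruction, with faithful irreducible admissible module $V$. Every $K<G$ with $O_p(K)=1$ lies in $\mathfrak F$. This settles rows 1–5. It also settles the pair $(L_3(3),2)$ in row 7, because $S_4$ is a quotient of $AGL_2(3)$.

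For every other pair in row 7, $p$ is odd and the Sylow $p$-subgroups are cyclic. A soluble group with cyclic Sylow $p$-subgroups is thin. So Lemma 9 puts all proper subgroups in $\mathfrak F$.

Consider row 6. We have $B_q\in\mathfrak F$ because $O_2(B_q)=1$, and all cyclic subgroups lie in $\mathfrak F$ by Lemma 9. It remains to show that $K=D_n$ lies in $\mathfrak F$ when $n=q\pm1$ is not a power of $2$.

Suppose not. Put $C=O_{2'}(K)\ne1$ and choose an involution $z\in K^{\mathfrak F}$. By (A1), $[V,z]\le C_V(C)$. Since $z$ preserves the decomposition $V=[V,C]\oplus C_V(C)$, we get
$$0\ne[V,z]=[C_V(C),z]<C_V(C).$$
All involutions of $G$ are conjugate. Hence $\dim[V,C]+\dim[V,t]<\dim V$ for every involution $t$. As $[V,G]=V$, it follows that $\langle C,t\rangle\ne G$ for every involution $t$.

If $|C|=3$, then $q$ is prime. So $G$ is a quotient of $PSL_2(\mathbb Z)\cong C_2*C_3$, and its subgroups of order $3$ are conjugate. This is a contradiction.

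If $|C|>3$, the maximal subgroups containing $C$ are $N_G(C)=K$ and at most two Borel subgroups. Together they contain at most $(q+3)/2+2q$ involutions. But $G$ has at least $q(q-1)/2$ involutions, which is a larger number. This is again a contradiction.

### Proof of Proposition 8: sufficiency

Assume that $\mathcal T(G,p)\subseteq\mathfrak F$. Since $G$ is insoluble, $G\notin\mathfrak F$. Row 7 follows at once from Lemma 7. For the other rows, note that a thin group $K$ with $O_{p'}(K)=1$ is an extension of a cyclic $p$-group by a group of order dividing $p-1$.

*Rows 1–3.* A proper subgroup $K\notin\mathfrak F$ lies in a Borel subgroup. The complement of the Borel subgroup lies in a dihedral member of $\mathcal T(G,p)$. So $K^{\mathfrak F}$ is a non-trivial $p$-group, and $G$ is $p$-critical. The Frobenius property gives $O_{p'}(K)=1$.

If $K$ were thin, it would be a cyclic $p$-group; in row 3 this uses that $(q-1)/2$ is odd. Its order would be at most $2$, $4$ or $3$ in rows 1, 2 and 3, respectively. It would then embed in a member of $\mathcal T(G,p)$, a contradiction. Lemma 7 applies.

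*Row 4.* The group $S_4$ is a quotient of $GL_2(3)$. So a proper subgroup $K\notin\mathfrak F$ lies in a subgroup $AGL_2(3)$ and meets its translation group non-trivially. In particular, $K^{\mathfrak F}$ is a $3$-group, and $G$ is $3$-critical.

The group $O_{3'}(K)$ acts faithfully on the translation group and fixes a non-zero vector. It therefore has order at most $2$. If it had order $2$, then $K$ would lie in an involution centraliser and hence in $\mathfrak F$. So $O_{3'}(K)=1$. If $K$ were thin, it would embed in $S_3\le GL_2(3)$, which is also impossible. Lemma 7 applies.

*Rows 5 and 6.* We have $C_3\in\mathfrak F$. If $q$ is prime, we also have $S_3\in\mathfrak F$; in row 6 this holds because $3$ divides $q-1$ or $q+1$. A proper subgroup $K\notin\mathfrak F$ is therefore a $2$-group, $A_4$ or $S_4$, and $K^{\mathfrak F}$ is a $2$-group. So $G$ is $2$-critical and $O_{2'}(K)=1$. If $K$ is thin, it is a cyclic $2$-group.

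In row 6, every cyclic $2$-subgroup embeds in $D^\circ_{q-1}$ or $D^\circ_{q+1}$, so Lemma 7 applies.

In row 5, take the natural module $V$ of $G\cong GL_3(2)$. The only possible thin subgroup outside $\mathfrak F$ is $K\cong C_4$. In that case $K^{\mathfrak F}$ has order $2$ and is generated by a transvection. So $[V,K^{\mathfrak F}]$ is the trivial one-dimensional module, and (A2) holds. Thus $V$ is admissible.

This proves Proposition 8 and Theorem 3. ∎

### Proof of Corollary 4

Let $\pi$ be the set of all primes. Let $\mathfrak F$ be the class of $3$-nilpotent groups in which, for each prime $\ell\ge7$, a Sylow $\ell$-subgroup is a direct factor. This class is an intersection of subgroup-closed saturated formations, and it contains all nilpotent groups. Its members are soluble by Burnside's $p^aq^b$-theorem.

The maximal subgroups of $A_5$ are $A_4$, $D_{10}$ and $S_3$. The first two lie in $\mathfrak F$, and $S_3^{\mathfrak F}=C_3$. So $A_5$ is a minimal non-$\mathfrak G_3\mathfrak F$-group with insoluble residual, and (II) fails.

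To prove (E), we find a group outside $\mathfrak F$ in each set $\mathcal T(G,p)$. Every minimal simple group occurs in rows 1–6, and $\mathfrak F$ is subgroup-closed, so row 7 needs no separate check.

* For $L_2(4)$ and $L_2(7)$, take $S_3$.
* For $L_2(2^r)$ and $Sz(2^r)$ with $r$ odd, take $D_{2(q-1)}$. Here $q-1>1$ is coprime to $30$.
* For $L_2(3^r)$, take $D_{q-1}$. Here $(q-1)/2>1$ is coprime to $30$.
* For $L_2(q)$ with $q>7$ prime, take $B_q$.
* For $L_3(3)$, take $C_{13}\rtimes C_3$.

By Theorem 3, (E) holds. ∎
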